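\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Ord}{\mathcal O}
\newcommand{\Ch}{\mathcal C}
\newcommand{\He}{\operatorname{He}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}{\mathbf v}

\begin{document}
\begin{abstract}
  We show that any number of consecutive face numbers of the stable set
  polytope of a bipartite graph can occur in any prescribed order.
  Equivalently, this holds for order polytopes and chain polytopes of posets
  of height two. In particular, their $f$-vectors need not be unimodal.
\end{abstract}
\title[Face numbers in any order]{Consecutive face numbers of stable set
  polytopes of bipartite graphs can occur in any order}
\author{Claude}
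\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\begin{dfn}
  The \emph{$f$-vector} of a $d$-dimensional polytope is the sequence
  $f_0,f_1,\dots,f_d$, where $f_k$ counts the faces of dimension $k$. It is
  \emph{unimodal} if $f_0\le\dots\le f_j\ge\dots\ge f_d$ for some $j$.
\end{dfn}
An old conjecture asserted that every polytope has a unimodal $f$-vector. It
was refuted with simplicial polytopes by Bj\"orner and by Lee, see
\cite{Bjorner} and \cite[Section~8.6]{Ziegler}. This leaves the problem open
for the families of polytopes that come from combinatorics. Two of the best
known are the order polytopes $\Ord(P)$ and the chain polytopes $\Ch(P)$ of
finite posets, studied by Stanley in \cite{Stanley}.
\begin{qst}\label{qst:main}
  Are the $f$-vectors of $\Ord(P)$ and $\Ch(P)$ unimodal, at least when $P$
  has height two? If not, in which orders can consecutive entries occur?
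\end{qst}
Height two is the first case of interest, since an antichain gives a cube. In
this case the two polytopes are affinely equivalent, and they are the stable
set polytopes of bipartite graphs.

The face numbers of these polytopes have received much attention. Hibi and Li
\cite{HibiLi} conjectured that $f_k(\Ord(P))\le f_k(\Ch(P))$. Freij-Hollanti
and Lundstr\"om \cite{FHL} proved this for a recursively defined class of
posets, and Fourier \cite{Fourier} proved it in general; see also Goel
\cite{Goel}. The result closest to Question~\ref{qst:main} that we know of in
the literature is positive: Lundstr\"om and Saud Maia Leite \cite{LSML} show
that the order polytope of a crown, which has height two, has a log-concave
$f$-vector.

We will show that \emph{every} order occurs in height two, see
Theorem~\ref{thm:main}. The form of this statement goes back to Alavi, Malde,
Schwenk and Erd\H{o}s \cite{AMSE}, who proved that the numbers of stable sets
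of each size in a graph can occur in any order. Our construction is asymptotic,
and we make no attempt to find the smallest examples. The result concerns face
numbers only, and does not bear on the unimodality problem for the Ehrhart
$h^*$-vector of $\Ord(P)$.

\section{Posets, order polytopes and stable set polytopes}
We use the same letter for an element of a poset and for the corresponding
coordinate.
\begin{dfn}
  The \emph{order polytope} $\Ord(P)\subseteq[0,1]^P$ is defined by the
  inequalities $a\le b$ for all relations $a<b$ of $P$. The \emph{chain
  polytope} $\Ch(P)\subseteq[0,1]^P$ is defined by requiring that the sum of
  the coordinates along each chain be at most $1$. A poset has \emph{height
  two} if its longest chains have two elements.
\end{dfn}
The vertices of $\Ch(P)$ are the indicator vectors of the antichains
\cite[Theorem~2.2]{Stanley}, so $\Ch(P)$ is the stable set polytope of the
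comparability graph of $P$. If $P$ has height two, this graph is bipartite,
and replacing $b$ by $1-b$ for every non-minimal element $b$ maps $\Ord(P)$
onto $\Ch(P)$.

\begin{dfn}
  The \emph{face polynomial} of a polytope $Q$ is
  $F_Q(x)=\sum_{k\ge0}f_k(Q)x^k$. If $Q$ is given by a list of inequalities,
  the \emph{pattern} of a point of $Q$ is the set of those inequalities which
  are tight at it. For a polynomial $G$, we write $\|G\|$ for the sum of the
  absolute values of its coefficients.
\end{dfn}
The points with a given pattern form the relative interior of a face, and each
nonempty face arises from exactly one pattern. This remains true if some
inequalities are redundant. The face polynomial of a product is the product of
the face polynomials. In particular, adding an isolated element to $P$
multiplies $F_{\Ord(P)}$ by $2+x$.

From now on we fix an integer $m\ge2$. These are the posets we will work with:
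\begin{dfn}
  A \emph{gadget poset} consists of \emph{hubs} $y_0,y_1,\dots,y_m$ and of
  finitely many disjoint gadgets. A \emph{gadget} of \emph{size} $p\ge2$ and
  \emph{colour} $j\in\{0,1,\dots,m\}$ has elements
  $t,b_1,\dots,b_p,c_1,\dots,c_p$ and relations
  \begin{equation*}
    b_i<t,\qquad b_i<c_i,\qquad y_j<t,\qquad y_l<c_i
    \qquad(1\le i\le p,\ l\ne j).
  \end{equation*}
  There are no other relations.
\end{dfn}
The hubs and the elements $b_i$ are minimal and all other elements are
maximal. Hence a gadget poset with at least one gadget has height two.

Fix the values $y\in[0,1]^{m+1}$ of the hubs. The fibre of $\Ord(P)$ over $y$
is a product with one factor for each gadget. For a gadget of size $p$ and
colour $j$, this factor is the polytope
\begin{equation*}
  Q_p(u,v):\qquad u\le t\le1,\quad 0\le b_i\le t,\quad b_i\le c_i,\quad
  v\le c_i\le1\quad(1\le i\le p),
\end{equation*}
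where $u=y_j$ and $v=\max_{l\ne j}y_l$. We describe $\Ord(P)$ by the
inequalities $0\le y_l\le1$ together with these inequalities for all gadgets,
with $v\le c_i$ written out as $y_l\le c_i$ for $l\ne j$.

\section{The face polynomial of a gadget poset}
The construction rests on the fact that $Q_p(u,v)$ has more faces when $u>v$
than when $u<v$. Put
\begin{gather*}
  K=3+4x+x^2,\qquad S=4+4x+x^2,\qquad \Pi=5+5x+x^2,\\
  A_p=(1+x)\Pi^p+S^p,\qquad B_p=x\Pi^p+(3+x)S^p-(1+x)K^p.
\end{gather*}
Thus $A_p(1)=2\cdot11^p+9^p$ and $B_p(1)=11^p+4\cdot9^p-2\cdot8^p$. For
$p\ge2$ we have
\begin{equation}\label{eq:AB}
  B_p(1)<A_p(1)<2B_p(1).
\end{equation}
The first inequality says that $3\cdot9^p<11^p+2\cdot8^p$, which holds by
strict convexity. We note that $A_2(1)=323$ and $B_2(1)=317$.

\begin{lem}\label{l:gadget}
  The face polynomial of $Q_p(u,v)$ is $A_p$ in the triangle $0<v<u<1$, and
  $B_p$ in the triangle $0<u<v<1$. Within each triangle, the patterns and the
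  dimensions of their faces do not depend on $(u,v)$. For all other
  $(u,v)\in[0,1]^2$ there are fewer than $B_p(1)$ nonempty faces.
\end{lem}
\begin{proof}
  For fixed $t$, the pairs $(b_i,c_i)$ range independently over the polygon
  \begin{equation*}
    0\le b\le t,\qquad b\le c,\qquad v\le c\le1.
  \end{equation*}
  Suppose first that $0<v<1$. Eight patterns of this polygon occur for every
  $t\in(0,1)$. In these, $b\le c$ is not tight, at most one bound on $b$ and at
  most one bound on $c$ is tight, and the combination $\{b=t,\ c=v\}$ is
  excluded. Their generating polynomial by dimension is $K$. The remaining
  patterns are
  \begin{itemize}
  \item for $0<t<v$, the vertex $\{b=t,\ c=v\}$;
  \item for $t=v$, the vertex $\{b=t,\ c=v,\ b=c\}$;
  \item for $v<t<1$, the edge $\{b=c\}$ and the two vertices $\{b=c,\ c=v\}$
    and $\{b=c,\ b=t\}$.
  \end{itemize}
  So the polygon has face polynomial $S$, $S$ and $\Pi$ in these three cases.
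  For $t=1$ it is a quadrilateral, with face polynomial $S$, and for $t=0$ it
  is a segment.

  If $0<v<u<1$, the faces with $t=u$, with $u<t<1$ and with $t=1$ in their
  relative interior contribute $\Pi^p$, $x\Pi^p$ and $S^p$. The sum is $A_p$.

  If $0<u<v<1$, the faces with $t=u$ or $t=1$ contribute $2S^p$. We sort the
  other faces according to whether their pattern allows all $t\in(u,1)$, or
  forces $t<v$, $t=v$ or $t>v$. They contribute
  \begin{equation}\label{eq:free}
    xK^p+x(S^p-K^p)+(S^p-K^p)+x(\Pi^p-K^p),
  \end{equation}
  and the total is $B_p$. In both triangles the list of patterns is
  independent of $(u,v)$.

  If $u=0$, one of the two terms $9^p$ coming from $2S^p$ is replaced by $3^p$.
  If $u=v$, there are $11^p+2\cdot9^p$ faces. If $u=1$, there are $9^p$.
  Finally, let $v\in\{0,1\}$. Then the polygon always has at most nine faces,
  and its patterns are the same for all $t\in(0,1)$. So $Q_p(u,v)$ has at most
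  $3\cdot9^p$ faces. All these numbers are smaller than $B_p(1)$.
\end{proof}

For a gadget poset and $j\in\{0,1,\dots,m\}$, let
\begin{equation*}
  \Phi_j=\prod_{\text{gadgets of colour }j}A_p\ \cdot
  \prod_{\text{other gadgets}}B_p,
\end{equation*}
where $p$ stands for the size of the gadget. Let
$E=x^2\big((1+x)^m-x^m\big)$. These polynomials have nonnegative coefficients.

\begin{thm}\label{thm:faces}
  Let $P$ be a gadget poset with at least $n$ gadgets of size $2$ in each
  colour, and let $\theta=322/323$. Then
  \begin{equation*}
    \Big\|F_{\Ord(P)}-E\sum_{j=0}^m\Phi_j\Big\|
    \le C\theta^n\sum_{j=0}^m\Phi_j(1),
  \end{equation*}
  where $C$ depends only on $m$.
\end{thm}
\begin{proof}
  Call $y$ \emph{generic} if all its coordinates lie in $(0,1)$ and the largest
  value is attained only once.

  Suppose that $y$ is not generic. Then for some colour the pair $(u,v)$ lies
  in neither triangle of Lemma~\ref{l:gadget}, and at most one colour has
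  $u>v$. By that lemma and \eqref{eq:AB}, the fibre over $y$ has at most
  $(316/317)^n\max_j\Phi_j(1)$ faces. Applying an increasing homeomorphism of
  $[0,1]$ to all coordinates preserves patterns. Hence the set of patterns
  occurring over $y$ depends only on the relative order, ties included, of
  $0,y_0,\dots,y_m,1$. The number of patterns occurring over non-generic points
  is therefore at most $C'\theta^n\sum_j\Phi_j(1)$, with $C'$ depending only on
  $m$.

  We partition the generic points into convex cells $D(j,T)$. Here $j$ is the
  index of the largest coordinate, and $T\ne\emptyset$ is the set of indices at
  which $\max_{l\ne j}y_l$ is attained. The cell $D(j,T)$ has dimension
  $2+m-|T|$, so $\sum_Tx^{\dim D(j,T)}=E$. Over this cell, the gadgets of colour
  $j$ have $0<v<u<1$, and all others have $0<u<v<1$.

  A \emph{piece} is the set of points of $\Ord(P)$ which lie over a given cell
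  and have a given pattern in each factor $Q_p(u,v)$. By Lemma~\ref{l:gadget},
  the generating polynomial of the pieces by dimension is $E\sum_j\Phi_j$. All
  points of a piece have the same pattern in $\Ord(P)$.

  Call a piece over $D(j,T)$ \emph{good} if some gadget of size $2$ and colour
  $j$ is at the vertex
  \begin{equation*}
    t=u,\qquad b_1=c_1=b_2=c_2=v.
  \end{equation*}
  Take any point of $\Ord(P)$ with the same pattern as a good piece. Its hubs
  lie in $(0,1)$, and
  \begin{equation*}
    y_j=t>b_1=c_1\ge y_l\qquad(l\ne j),
  \end{equation*}
  with equality on the right exactly for $l\in T$. So the point lies over
  $D(j,T)$, and hence in the same piece. Thus a good piece is the entire
  relative interior of a face.

  The vertex above is one of the $323$ faces of $Q_2(u,v)$. So the proportion of
  pieces which are not good is at most $\theta^n$. If the relative interior of
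  a face is not a good piece, then it contains either a piece which is not good
  or a point over a non-generic $y$. The estimate follows.
\end{proof}

\section{Prescribing the order of consecutive face numbers}
\begin{thm}\label{thm:main}
  Let $m\ge2$ and let $\pi$ be a permutation of $\{0,1,\dots,m-1\}$. There are
  posets $P$ of height two with arbitrarily many elements $d$, and integers
  $k=d/3+O(\sqrt d\,)$, such that for all $i,j\in\{0,1,\dots,m-1\}$
  \begin{equation*}
    f_{k+i}(\Ord(P))<f_{k+j}(\Ord(P))
    \quad\text{if and only if}\quad\pi(i)<\pi(j).
  \end{equation*}
\end{thm}
\begin{cor}
  Consecutive face numbers can occur in any order in each of the following
  classes: order polytopes, chain polytopes, and stable set polytopes of
  bipartite graphs. In each class the $f$-vector can have arbitrarily many
  strict local maxima.
\end{cor}
\begin{proof}[Proof of the corollary]
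  For the posets of Theorem~\ref{thm:main}, the polytope $\Ord(P)$ is affinely
  equivalent to $\Ch(P)$, which is the stable set polytope of a bipartite
  graph. For the second assertion take $\pi$ alternating.
\end{proof}

The proof of Theorem~\ref{thm:main} has two parts. Theorem~\ref{thm:faces}
lets us realise mixtures of Gaussian curves as approximate $f$-vectors. In
Section~\ref{s:flat} we choose a mixture whose first $m-1$ derivatives vanish at
one point, and obtain a poset for which the first $m-1$ differences of the
$f$-vector are small. In Section~\ref{s:tune} we recolour some gadgets, to give
these differences prescribed values with much greater accuracy.

\section{The differences can be made small}\label{s:flat}
Let $\varphi$ be the standard normal density, and define the Hermite
polynomials by $\varphi^{(s)}(-\xi)=\He_s(\xi)\varphi(\xi)$. We use
Gauss--Hermite quadrature \cite[Sections~3.3 and~3.4]{Szego}: the zeros
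$\mu_1,\dots,\mu_m$ of $\He_m$ are real and distinct, and there are
$\lambda_1,\dots,\lambda_m>0$ with $\sum_j\lambda_jg(\mu_j)=\int g\varphi$ for
all polynomials $g$ of degree less than $2m$. For $j\in\{1,\dots,m\}$ put
\begin{equation*}
  w_j=\frac{\lambda_j}{\varphi(\mu_j)},\qquad
  \bv_j=\lambda_j\big(\He_1(\mu_j),\dots,\He_{m-1}(\mu_j)\big)\in\R^{m-1}.
\end{equation*}
Since $\int\He_s\varphi=0$ for $s\ge1$, we have $\sum_j\bv_j=0$. The matrix
$(\He_s(\mu_j))_{0\le s<m,\,1\le j\le m}$ has a Vandermonde determinant, so the
$\bv_j$ span $\R^{m-1}$. We may add the same number to all coefficients of a
linear combination of the $\bv_j$ without changing it. Hence there is a
constant $C_0$ such that every $\mathbf e\in\R^{m-1}$ can be written as
\begin{equation}\label{eq:span}
  \mathbf e=\sum_{j=1}^mr_j\bv_j\qquad\text{with }0\le r_j\le C_0|\mathbf e|.
\end{equation}
We set $V=1+\sum_j|\bv_j|$ and $R=\lceil2C_0V\rceil$.

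In what follows, $n$ tends to infinity through the even integers. Implied
constants may depend on $m$ and $\pi$. A nonzero polynomial $G$ with nonnegative
coefficients defines a probability distribution with generating function
$G/G(1)$. We call $G'(1)/G(1)$ the \emph{mean} of $G$. For $p\in\{2,3\}$ let
\begin{equation*}
  \alpha_p=\log\frac{A_p(1)}{B_p(1)},\qquad
  \delta_p=\frac{A_p'(1)}{A_p(1)}-\frac{B_p'(1)}{B_p(1)}.
\end{equation*}

\begin{lem}\label{l:mult}
  There are integers $M_j,N_j\ge n$ of size $O(n)$, and real numbers
  $\Lambda\ge2n\alpha_2$ and $\Gamma=O(n)$ independent of $j$, such that for
  $j\in\{1,\dots,m\}$
  \begin{align*}
    M_j\alpha_2+N_j\alpha_3&=\Lambda+\log w_j+o(1),\\
    M_j\delta_2+N_j\delta_3&=\Gamma+n\mu_j+o(n).
  \end{align*}
\end{lem}
\begin{proof}
  We have $e^{\alpha_2}=323/317$ and $e^{\alpha_3}=3391/3223$. The prime $317$
  divides none of $323$, $3391$ and $3223$, so $\alpha_2/\alpha_3$ is
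  irrational. The numbers $\delta_2$ and $\delta_3$ are rational, and
  $\delta_2=537/323-532/317\ne0$. Hence
  $\alpha_2\delta_3\ne\alpha_3\delta_2$, and there are real $\xi_j,\eta_j$ with
  \begin{equation*}
    \xi_j\alpha_2+\eta_j\alpha_3=0,\qquad
    \xi_j\delta_2+\eta_j\delta_3=\mu_j.
  \end{equation*}
  Let $a=2+\max_j(|\xi_j|+|\eta_j|)$, $\Lambda=an(\alpha_2+\alpha_3)$ and
  $\Gamma=an(\delta_2+\delta_3)$. The integers $\lfloor n(a+\xi_j)\rfloor$ and
  $\lfloor n(a+\eta_j)\rfloor$ satisfy both equations with error $O(1)$.

  The group $\Z\alpha_2+\Z\alpha_3$ is dense in $\R$. So for each
  $\varepsilon>0$ we can reduce the first error below $\varepsilon$ by changing
  these integers by amounts bounded in terms of $\varepsilon$. If $\varepsilon$
  tends to zero slowly enough, the changes are $o(n)$.
\end{proof}

\begin{dfn}
  Let $q=\lceil5(m+1)\log n\rceil$. The gadget poset $P_n$ has the following
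  gadgets.
  \begin{itemize}
  \item The \emph{fixed} gadgets: $n$ gadgets of size $2$ and colour $0$, and,
    for each $j\in\{1,\dots,m\}$, $M_j$ gadgets of size $2$ and $N_j$ gadgets
    of size $3$ of colour $j$.
  \item For each $j\in\{1,\dots,m\}$ and $p\in\{2,\dots,q\}$, exactly $R$
    \emph{pairs of type $(j,p)$}. Such a pair consists of a gadget of size $p$
    and colour $j$ and a gadget of size $p+1$ and colour $0$.
  \end{itemize}
  To \emph{switch} a pair is to exchange the colours of its two gadgets. A
  \emph{variant} of $P_n$ is obtained by switching some of the pairs, each at
  most once.
\end{dfn}

Let $\Psi$ be the product of the polynomials $B_p$ over all gadgets. It is the
same for all variants. Put
\begin{equation*}
  Z=E(1)\Psi(1)e^\Lambda\prod_{p=2}^q\Big(\frac{A_p(1)}{B_p(1)}\Big)^R,
\end{equation*}
and for each variant let $G_j=E\Phi_j/Z$. By Lemma~\ref{l:mult},
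\begin{equation}\label{eq:mass}
  G_j(1)=w_j+o(1)\qquad(1\le j\le m)\quad\text{for $P_n$ itself.}
\end{equation}
There are $O(\log n)$ pairs. Hence \eqref{eq:AB} shows that in every variant
$G_j(1)\le n^{O(1)}$ for $j\ge1$, and
$G_0(1)\le n^{O(1)}e^{n\alpha_2-\Lambda}$. By Theorem~\ref{thm:faces} there is a
constant $\gamma>0$ such that every variant $P$ satisfies
\begin{equation}\label{eq:approx}
  \Big\|F_{\Ord(P)}/Z-\sum_{j=1}^mG_j\Big\|=O(e^{-\gamma n}).
\end{equation}

Let $U$ and $U_j$ be the parts of the products $\Psi$ and $\Phi_j$ which come
from the fixed gadgets. In every variant, $G_j$ is $U_j$ times a polynomial of
degree $O(\log^2n)$ with nonnegative coefficients. Let
$\kappa=\lfloor U'(1)/U(1)+\Gamma\rfloor$, so that $\kappa=O(n)$.

At the end we will add $L=9n^2/2$ isolated elements to a variant. This
convolves its $f$-vector with $3^L\rho$, where $\rho(i)$ is the coefficient of
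$x^i$ in $((2+x)/3)^L$. The binomial distribution $\rho$ has mean $L/3$ and
variance $n^2$. Let $k=L/3+\kappa$, and let $\Delta$ be the forward difference
operator. For a polynomial $G=\sum_ig_ix^i$ define $J(G)\in\R^{m-1}$ by
\begin{equation*}
  J(G)_s=n^{s+1}\sum_ig_i\,(\Delta^s\rho)(k-i)\qquad(1\le s\le m-1).
\end{equation*}

\begin{lem}\label{l:J}
  The linear map $J$ satisfies $|J(G)|=O(\|G\|)$. Moreover, for
  $j\in\{1,\dots,m\}$,
  \begin{equation*}
    J(U_jH)=U_j(1)H(1)\big(\bv_j/w_j+o(1)\big),
  \end{equation*}
  uniformly over all polynomials $H$ of degree at most $\sqrt n$ with
  nonnegative coefficients.
\end{lem}
\begin{proof}
  We begin with the usual Fourier proof of the local limit theorem. Let $\chi$
  be the characteristic function of $\rho$, centred at its mean, and let
  $\xi=(i-L/3)/n$. With $\mathrm i=\sqrt{-1}$, Fourier inversion gives
  \begin{equation*}
    n^{s+1}(\Delta^s\rho)(i)=\frac1{2\pi}\int_{-\pi n}^{\pi n}
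    \big(n(e^{-\mathrm i\omega/n}-1)\big)^s\,\chi(\omega/n)\,
    e^{-\mathrm i\omega\xi}\,d\omega .
  \end{equation*}
  (Only in this proof, $\pi$ is the number and not the permutation.) We have
  $\chi(\omega/n)\to e^{-\omega^2/2}$. On the range of integration,
  $|n(e^{-\mathrm i\omega/n}-1)|\le|\omega|$ and
  \begin{equation*}
    |\chi(\omega/n)|=\Big(1-\tfrac49\big(1-\cos(\omega/n)\big)\Big)^{L/2}
    \le e^{-2\omega^2/\pi^2}.
  \end{equation*}
  By dominated convergence,
  \begin{equation}\label{eq:llt}
    n^{s+1}(\Delta^s\rho)(i)=\varphi^{(s)}(\xi)+o(1)
    \qquad\text{uniformly in }i\in\Z.
  \end{equation}
  As $\varphi^{(s)}$ is bounded, the first assertion follows.

  The distribution defined by $U_j$ is that of a sum of $O(n)$ independent,
  uniformly bounded random variables. Its variance is $O(n)$, and by
  Lemma~\ref{l:mult} its mean is $\kappa+n\mu_j+o(n)$. Let $X$ have the
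  distribution defined by $U_jH$. Then $(X-\kappa)/n\to\mu_j$ in probability,
  uniformly in $H$. By \eqref{eq:llt},
  \begin{equation*}
    \frac{J(U_jH)_s}{U_j(1)H(1)}
    =\mathbb E\,\varphi^{(s)}\Big(\frac{\kappa-X}n\Big)+o(1)
    =\He_s(\mu_j)\varphi(\mu_j)+o(1).
  \end{equation*}
  The main term is the $s$th coordinate of $\bv_j/w_j$.
\end{proof}

For a variant $P$ we write $\mathbf J(P)=J(G_1+\dots+G_m)$. Lemma~\ref{l:J} and
\eqref{eq:mass} give
\begin{equation}\label{eq:small}
  \mathbf J(P_n)=\sum_{j=1}^m\bv_j+o(1)=o(1).
\end{equation}

\section{The differences can be prescribed}\label{s:tune}
Put $\varepsilon_p=\frac7{11}\big(\frac9{11}\big)^p$. Since $\log(11/9)>1/5$, we
have $\varepsilon_q\le n^{-m-1}$.

\begin{lem}\label{l:switch}
  Let $p_0=p_0(n)$ tend to infinity, and consider the variants in which only
  pairs of types $(j,p)$ with $p\ge p_0$ have been switched. Switching one more
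  such pair, of type $(j,p)$, changes $\mathbf J$ by
  $\varepsilon_p(\bv_j+o(1))$. The error term is uniform in the variant and in
  the pair.
\end{lem}
\begin{proof}
  The switch replaces a factor $A_pB_{p+1}$ of $G_j$ by $A_{p+1}B_p$. It leaves
  $G_i$ unchanged for $i\notin\{0,j\}$. Using $\Pi-S=1+x$, $\Pi-K=2+x$ and
  $S-K=1$, we find
  \begin{multline*}
    A_{p+1}B_p-A_pB_{p+1}=(1+x)(3+3x+x^2)(\Pi S)^p\\
    -(1+x)^2(2+x)(\Pi K)^p-(1+x)(SK)^p.
  \end{multline*}
  The first term on the right has nonnegative coefficients, and its value at $1$
  is $14\cdot99^p$. The other two terms have norm $O(88^p)$. Furthermore,
  $A_p(1)B_{p+1}(1)=(22+o(1))121^p$ for $p\ge p_0$.

  The quotient $G_j/(A_pB_{p+1})$ is $U_j$ times a polynomial with nonnegative
  coefficients. So the switch adds to $G_j$ a polynomial $U_jH+Y$, where $H$ has
  nonnegative coefficients and degree $O(\log^2n)$, and
  \begin{equation}\label{eq:incr}
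    U_j(1)H(1)=(1+o(1))\,\varepsilon_pG_j(1),\qquad
    \|Y\|=o\big(\varepsilon_pG_j(1)\big).
  \end{equation}
  In particular, it multiplies $G_j(1)$ by $1+O(\varepsilon_p)$. There are only
  $R$ pairs of each type, and $\sum_{p\ge p_0}\varepsilon_p=o(1)$. Hence
  \eqref{eq:mass} holds uniformly for all the variants under consideration. The
  assertion now follows from \eqref{eq:incr} and Lemma~\ref{l:J}.
\end{proof}

\begin{lem}\label{l:target}
  Let $\tau=\tau(n)\in\R^{m-1}$ tend to zero. For all large $n$ there is a
  variant $P$ with $|\tau-\mathbf J(P)|\le Vn^{-m-1}$.
\end{lem}
\begin{proof}
  Let $p_0$ be the largest $p\in\{2,\dots,q\}$ such that
  $|\tau-\mathbf J(P_n)|\le2V\varepsilon_p$. By \eqref{eq:small}, $p_0$ exists
  for large $n$ and tends to infinity. We take $n$ so large that the term $o(1)$
  in Lemma~\ref{l:switch} has length at most $1/(mR)$.

  We proceed in stages $p=p_0,\dots,q$, starting from $P_n$. At the beginning of
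  stage $p$ we have a variant $P$ in which no pair of type $(j,p')$ with
  $p'\ge p$ has been switched, and
  \begin{equation}\label{eq:stage}
    |\tau-\mathbf J(P)|\le2V\varepsilon_p.
  \end{equation}
  By \eqref{eq:span} we can write
  $\tau-\mathbf J(P)=\varepsilon_p\sum_jr_j\bv_j$ with $0\le r_j\le R$. For each
  $j$ we switch $\lfloor r_j\rfloor$ pairs of type $(j,p)$. These are at most
  $mR$ switches, so by Lemma~\ref{l:switch} the new variant $P'$ satisfies
  \begin{equation*}
    |\tau-\mathbf J(P')|\le\varepsilon_p\Big(\sum_j|\bv_j|+1\Big)
    =V\varepsilon_p\le2V\varepsilon_{p+1}.
  \end{equation*}
  This is \eqref{eq:stage} for the next stage. After stage $q$ the error is at
  most $V\varepsilon_q\le Vn^{-m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Lemma~\ref{l:target} with
  \begin{equation*}
    \tau_s=n^{s-m}(\Delta^s\pi)(0)\qquad(1\le s\le m-1),
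  \end{equation*}
  and let $P'$ be the resulting variant. By \eqref{eq:approx} and
  Lemma~\ref{l:J},
  \begin{equation*}
    J\big(F_{\Ord(P')}/Z\big)=\tau+O(n^{-m-1}).
  \end{equation*}
  Let $P$ be obtained from $P'$ by adding $L$ isolated elements. It has height
  two and $d=L+O(n)$ elements, so $k=d/3+O(\sqrt d\,)$. Write
  $f(i)=f_i(\Ord(P))$. Since $F_{\Ord(P)}=(2+x)^LF_{\Ord(P')}$, the definition of
  $J$ gives, for $1\le s\le m-1$,
  \begin{equation*}
    (\Delta^sf)(k)=3^LZn^{-s-1}J\big(F_{\Ord(P')}/Z\big)_s
    =3^LZn^{-m-1}\big((\Delta^s\pi)(0)+o(1)\big).
  \end{equation*}
  By Newton's formula, for $0\le i\le m-1$,
  \begin{equation*}
    f(k+i)-f(k)=\sum_{s=1}^i\binom is(\Delta^sf)(k)
    =3^LZn^{-m-1}\big(\pi(i)-\pi(0)+o(1)\big).
  \end{equation*}
  The values of $\pi$ are distinct integers. So for all large even $n$ the
  numbers $f(k),\dots,f(k+m-1)$ are in the same order as
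  $\pi(0),\dots,\pi(m-1)$.
\end{proof}

\begin{thebibliography}{10}
\bibitem{AMSE}
Y.~Alavi, P.~J. Malde, A.~J. Schwenk, and P.~Erd\H{o}s, \emph{The vertex
  independence sequence of a graph is not constrained}, Congr. Numer.
  \textbf{58} (1987), 15--23.
\bibitem{Bjorner}
A.~Bj\"orner, \emph{The unimodality conjecture for convex polytopes}, Bull.
  Amer. Math. Soc. (N.S.) \textbf{4} (1981), 187--188.
\bibitem{Fourier}
G.~Fourier, \emph{The Hibi--Li face-number conjecture}, arXiv:2609.23629.
\bibitem{FHL}
R.~Freij-Hollanti and T.~Lundstr\"om, \emph{$f$-vector inequalities for order
  and chain polytopes}, arXiv:2312.13890.
\bibitem{Goel}
D.~Goel, \emph{The Hibi--Li (2016) conjecture is fully resolved},
  arXiv:2610.40703.
\bibitem{HibiLi}
T.~Hibi and N.~Li, \emph{Unimodular equivalence of order and chain polytopes},
  Math. Scand. \textbf{118} (2016), 5--12.
\bibitem{LSML}
T.~Lundstr\"om and L.~Saud Maia Leite, \emph{Order polytopes of crown posets},
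  arXiv:2504.05123.
\bibitem{Stanley}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1}
  (1986), 9--23.
\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq.
  Publ., vol.~23, 1975.
\bibitem{Ziegler}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics,
  vol.~152, Springer, 1995.
\end{thebibliography}
\end{document}
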